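\documentclass[a4paper, 11pt]{amsart}

\title[Divisibility of Poincar\'e polynomials]
{Divisibility of Poincar\'e polynomials for moduli spaces of sheaves on rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{NaC}{Notation and Convention}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ad}{ad}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcO}{\mathcal{O}}
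\newcommand{\mcR}{\mathcal{R}}
\newcommand{\IH}{\mathit{IH}}
\newcommand{\IP}{\mathit{IP}}
\newcommand{\hatS}{\hat{S}}

\begin{document}

\begin{abstract}
Let $S$ be a smooth projective rational surface, and let $M$ be a moduli space of
semistable sheaves of rank $r>0$ and first Chern class $c_1$ on $S$,
taken with respect to a generic polarization $H$ with $K_S.H<0$.
We prove that the intersection Poincar\'e polynomial of $M$ is divisible by
the Poincar\'e polynomial of $\bP^{h-1}$, where $h=\gcd(r, K_S.c_1)$.
For one-dimensional sheaves on del Pezzo surfaces, this divisibility was conjectured by
Choi--van Garrel--Katz--Takahashi and proved by Zhao.
We also prove a version for all acyclic quivers.

The proof rests on a Lie subalgebra of the quantum torus, defined by expansion at a root of unity,
which is preserved by the blow-up formula.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
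\tableofcontents

%=======================================================================
\section{Introduction}
\subsection{Main Results}
Let $M_\beta$ be the moduli space of one-dimensional stable sheaves of class $\beta$
and Euler characteristic one on a del Pezzo surface $S$.
Choi--van Garrel--Katz--Takahashi \cite[Conjecture 1.2]{cgkt} conjectured that
\begin{equation} \label{eq:cgkt}
P_y(\bP^{w-1}) \ \mbox{ divides } \ P_y(M_\beta), \qquad w=-K_S.\beta,
\end{equation}
where $P_y$ is the Poincar\'e polynomial.
This refines the divisibility of the genus zero Gopakumar--Vafa invariant by $w$.
It was proved for $\bP^2$ by Guo--Wu \cite{gw}, and in general by Zhao \cite{zha}.

Here we solve the corresponding problem for sheaves of positive rank.
The answer holds on every rational surface, even if it carries no anticanonical curve,
and it includes the singular moduli spaces.

For a class $\gamma \in K(S)$, we write $r(\gamma)$ for its rank and put
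\[
d(\gamma) \coloneqq -K_S.c_1(\gamma), \qquad
h(\gamma) \coloneqq \gcd(r(\gamma), d(\gamma)).
\]
For the sheaves in (\ref{eq:cgkt}), we have $h(\gamma)=w$.
Given an ample divisor $H$, let $M_H(\gamma)$ be the closure of the stable locus in
the moduli space of Gieseker semistable sheaves of class $\gamma$.
We write $\IP_y(M) \coloneqq \sum_i \dim \IH^i(M, \bQ)y^i$.

\begin{thm}[Theorem \ref{thm:main}] \label{thm:intro}
Let $S$ be a smooth projective rational surface, and let $\gamma \in K(S)$ have positive rank.
Let $H$ be a $\gamma$-generic ample divisor with $K_S.H<0$. Then
\[
\IP_y(M_H(\gamma))=P_y(\bP^{h(\gamma)-1}) \cdot R(y)
\]
for a palindromic polynomial $R(y)$ with non-negative integer coefficients.
\end{thm}

Genericity is defined in Definition \ref{def:generic}.
It holds if $H$ lies on no wall for $\gamma$, if $H$ is proportional to $-K_S$,
or if there is no strictly semistable sheaf of class $\gamma$.
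In the last case $M_H(\gamma)$ is smooth and projective,
and its Euler number is divisible by $h(\gamma)$.

For example, take $S=\bP^2$ and $(r, c_1, c_2)=(3, -1, 3)$, so that $h=3$.
With $q=y^2$, the Betti numbers computed in \cite{man} give
\begin{align*}
&1+2q+5q^2+8q^3+10q^4+8q^5+5q^6+2q^7+q^8 \\
&\qquad =(1+q+q^2)(1+q+3q^2+4q^3+3q^4+q^5+q^6).
\end{align*}

The same method applies to the moduli spaces $M_\theta(\gamma)$ of representations of a quiver.

\begin{thm}[Theorem \ref{thm:quiver}] \label{thm:introquiver}
Let $Q$ be an acyclic quiver with antisymmetrized Euler form $\langle -, - \rangle$.
Let $\gamma$ be a dimension vector, $\theta$ a generic stability, and $\ell \geq 2$ an integer.
Suppose that $\langle \gamma, - \rangle$ is divisible by $\ell$, and that
the number of entries of $\gamma$ not divisible by $\ell$ is different from one.
Then $\IP_y(M_\theta(\gamma))$ is divisible by the cyclotomic polynomial $\Phi_\ell(y^2)$.
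\end{thm}

In particular, $P_y(\bP^{n-1})$ divides $\IP_y(M_\theta(n\gamma))$ for all $n$ and $\gamma$.

%=======================================================================
\subsection{Sketch of the proof}
Fix $\zeta$ such that $\zeta^2$ is a root of unity of order $\ell \geq 2$, and put $y=\zeta e^\hbar$.
We consider the logarithm of the generating series of the stacks of semistable sheaves.
Theorem \ref{thm:intro} follows if its coefficient in degree $\gamma$
has no constant term in $\hbar$ whenever $\ell$ divides $h(\gamma)$.
These coefficients can have poles at $\hbar=0$, so we cannot simply evaluate at $\zeta$.

Together with a bound on the poles, the absence of constant terms
defines a Lie subalgebra of the quantum torus (Lemma \ref{lem:lie}).
It is therefore preserved under a change of polarization.
The blow-up formula can be written as a conjugation by quantum dilogarithms
whose logarithms lie in the same subalgebra.
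Hence the desired property is a birational invariant of the surface.
For $\bP^2$, it follows from Bousseau's scattering diagram.

%=======================================================================
\subsection{Related works}
\begin{enumerate}
\item The closest earlier work is Zhao's paper \cite{zha}.
It gives two proofs of (\ref{eq:cgkt}) for all effective classes,
one of which transports the divisibility across Bridgeland walls.
Before that, \cite{cgkt} treated arithmetic genus at most two,
and \cite{gw} deduced the case of $\bP^2$ from
Bousseau's sheaves/Gromov--Witten correspondence \cite{bou23}.
We make no new claim about (\ref{eq:cgkt}) itself.
We are not aware of an earlier statement of Theorem \ref{thm:intro}, even as a conjecture.

\item We use Yoshioka's blow-up formula \cite{yos}.
Its expression as a product over the sheaves on the exceptional curve reflects
the wall-crossing of Nakajima--Yoshioka \cite{ny}.
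At $y=1$, the comparison of the product form with the theta function form
appears in the work of Koseki \cite{kos}.

\item Kontsevich--Soibelman \cite[Section 6]{ks} proved that their admissibility condition
on generating series is preserved by wall-crossing.
Lemmas \ref{lem:lie} and \ref{lem:factor} follow the same principle, for a different condition.
\end{enumerate}

%=======================================================================
\subsection{Open questions}
\begin{enumerate}
\item Suppose that $M_H(\gamma)$ is a fine moduli space.
Does its derived category have a rectangular Lefschetz decomposition of length $h(\gamma)$?
We have not been able to prove this, even for $M_\beta$.
Our results concern Betti numbers only.

\item Is $R(y)$ the graded dimension of a vector space naturally attached to $M_H(\gamma)$?
\end{enumerate}

%=======================================================================
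\subsection{Plan of the paper}
Section \ref{sec:torus} introduces the Lie subalgebra.
Section \ref{sec:inv} collects the known results on moduli stacks that we use.
Section \ref{sec:bir} proves the birational invariance.
The two theorems are proved in Section \ref{sec:main}.

\begin{NaC}
All varieties are defined over $\bC$.
For a stack $\mcM$ of finite type with affine stabilizers,
$[\mcM] \in \bQ(y)$ denotes its virtual Poincar\'e function,
normalized by $[Y]=P_{-y}(Y)$ for a smooth projective variety $Y$.
For $n \in \bZ$, we put $s_n \coloneqq y^n-y^{-n}$.
For a projective variety $M$ of pure dimension $n$, we put
\[
\Omega(M; y) \coloneqq (-y)^{-n}\IP_{-y}(M),
\]
and $\Omega(\emptyset; y) \coloneqq 0$.
By Poincar\'e duality, $\Omega(M; y^{-1})=\Omega(M; y)$.
\end{NaC}

%=======================================================================
\section{The quantum torus at a root of unity} \label{sec:torus}
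Let $\Gamma$ be a lattice with an integral skew-symmetric form $\langle -, - \rangle$.
The quantum torus is the $\bQ(y)$-algebra with basis $X^\gamma$ ($\gamma \in \Gamma$) and product
$X^\alpha X^\beta=y^{\langle \alpha, \beta \rangle}X^{\alpha+\beta}$. Thus
\begin{equation} \label{eq:bracket}
[X^\alpha, X^\beta]=s_{\langle \alpha, \beta \rangle}X^{\alpha+\beta}.
\end{equation}

Fix $\zeta \in \bC^*$ such that $\zeta^2$ has finite order $\ell \geq 2$.
We regard $f \in \bQ(y)$ as a Laurent series in $\hbar$ by putting $y=\zeta e^\hbar$.
The \emph{constant term} of $f$ is its coefficient of $\hbar^0$. Note that
\begin{equation} \label{eq:sn}
s_n=\pm 2\sinh(n\hbar) \ \mbox{ if } \ell \mid n, \qquad
s_n \in \bC[[\hbar]]^\times \ \mbox{ if } \ell \nmid n.
\end{equation}

We call $\gamma \in \Gamma$ \emph{central} if $\langle \gamma, \Gamma \rangle \subset \ell\bZ$.
Fix a subgroup $\Gamma_0 \subset \Gamma$ and a subset $Z \subset \Gamma$,
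both consisting of central classes, such that $Z+\Gamma_0=Z$.

\begin{defin} \label{def:tame}
For $\gamma \in \Gamma$, let $V_\gamma \subset \bQ(y)$ be the $\bQ$-subspace of functions $f$
satisfying the following conditions:
\begin{enumerate}
\item $f \in \hbar^{-1}\bC[[\hbar]]$ if $\gamma \in \Gamma_0$, and
$f \in \bC[[\hbar]]$ if $\gamma \notin \Gamma_0$;
\item the constant term of $f$ is zero if $\gamma \in Z$.
\end{enumerate}
A formal sum $\sum_\gamma f_\gamma X^\gamma$ is \emph{tame} if $f_\gamma \in V_\gamma$ for all $\gamma$.
\end{defin}

\begin{lem} \label{lem:lie}
If $f \in V_\alpha$ and $g \in V_\beta$, then
$s_{\langle \alpha, \beta \rangle}fg \in V_{\alpha+\beta}$.
Hence the tame elements form a Lie algebra over $\bQ$.
\end{lem}
\begin{proof}
Put $s \coloneqq s_{\langle \alpha, \beta \rangle}$.
If neither $\alpha$ nor $\beta$ lies in $\Gamma_0$, then $sfg$ is regular.
Otherwise one of them is central, so $s=O(\hbar)$ by (\ref{eq:sn}).
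Then $sfg$ is regular if exactly one of them lies in $\Gamma_0$.
If both do, it has at most a simple pole, and $\alpha+\beta \in \Gamma_0$.
This proves condition (1).

For condition (2), suppose that $\alpha+\beta \in Z$.
Then $\ell$ divides $\langle \alpha+\beta, \beta \rangle=\langle \alpha, \beta \rangle$,
so $s=c\hbar+O(\hbar^3)$ for some $c \in \bC$. There are three cases.
\begin{itemize}
\item If $\alpha, \beta \notin \Gamma_0$, then $f$ and $g$ are regular, and $sfg=O(\hbar)$.

\item If exactly one of them lies in $\Gamma_0$, say $\alpha$, then $\beta \in Z \setminus \Gamma_0$.
Hence $f=O(\hbar^{-1})$ and $g=O(\hbar)$, and again $sfg=O(\hbar)$.

\item If $\alpha, \beta \in \Gamma_0$, then $\alpha, \beta \in Z$.
Hence $f=a\hbar^{-1}+O(\hbar)$ and $g=b\hbar^{-1}+O(\hbar)$ for some $a, b \in \bC$.
It follows that $sfg=abc\hbar^{-1}+O(\hbar)$.
\end{itemize}
In each case the constant term is zero.
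\end{proof}

For $0 \neq \delta \in \Gamma$, consider the logarithm of the quantum dilogarithm:
\begin{equation} \label{eq:lambda}
\lambda_\delta \coloneqq \sum_{k \geq 1}\frac{(-1)^{k-1}}{k\,s_k}X^{k\delta}
=\log \sum_{n \geq 0}\frac{y^{n^2}}{[\mathrm{GL}_n]}X^{n\delta}.
\end{equation}

\begin{lem} \label{lem:dilog}
Suppose that $\ell\delta \in \Gamma_0$, and that $k\delta \notin Z$ whenever $\ell \nmid k$.
Then $\lambda_\delta$ is tame.
\end{lem}
\begin{proof}
If $\ell \mid k$, then $1/s_k$ is odd in $\hbar$ and has a simple pole.
If $\ell \nmid k$, it is regular.
\end{proof}

Let $C \subset \Gamma \setminus \{0\}$ be a semigroup in which every element can be written
as an ordered sum of elements of $C$ in only finitely many ways.
Then $\exp$ and $\log$ are defined for series supported on $C \cup \{0\}$.
We write $\alpha \prec \gamma$ if $\alpha$ and $\gamma-\alpha$ both lie in $C$.

\begin{lem} \label{lem:factor}
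Let $C=\bigsqcup_\nu C_\nu$ be a partition into subsemigroups, indexed by a totally ordered set,
and let $\gamma \in C$. Suppose that the two series
\[
\exp\Big(\sum_{\alpha \in C}f_\alpha X^\alpha\Big), \qquad
\prod_\nu \exp\Big(\sum_{\alpha \in C_\nu}g_\alpha X^\alpha\Big)
\]
agree in degree $\gamma$ and in all degrees $\alpha \prec \gamma$.
If $g_\alpha \in V_\alpha$ for all $\alpha \prec \gamma$, then $f_\gamma-g_\gamma \in V_\gamma$.
\end{lem}
\begin{proof}
Only finitely many degrees, and hence finitely many factors, are involved.
By the Baker--Campbell--Hausdorff formula, $(f_\gamma-g_\gamma)X^\gamma$ is a $\bQ$-linear combination
of iterated brackets of the elements $g_\alpha X^\alpha$ with $\alpha \prec \gamma$.
Now apply Lemma \ref{lem:lie}.
\end{proof}

\begin{lem} \label{lem:cover}
Let $I \subset \bZ_{>0}$ be a finite set containing $1$.
For $k \in I$, let $\Omega_k$ be a Laurent polynomial with $\Omega_k(y^{-1})=\Omega_k(y)$.
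Suppose that $\Omega_k(\zeta^k)=0$ whenever $k>1$ and $\ell \nmid k$.
Then the constant term of
\[
\sum_{k \in I}\frac{\Omega_k(y^k)}{k\,s_k}
\]
is $\Omega_1(\zeta)/(\zeta-\zeta^{-1})$.
\end{lem}
\begin{proof}
If $\ell \mid k$, then $\zeta^k=\pm 1$, so $\Omega_k(y^k)=\Omega_k(\pm e^{k\hbar})$ is even in $\hbar$.
The $k$-th term is then odd by (\ref{eq:sn}).
If $\ell \nmid k$, the $k$-th term is regular, and for $k>1$ it vanishes at $\hbar=0$.
\end{proof}

%=======================================================================
\section{Invariants of moduli stacks} \label{sec:inv}
Let $S$ be a smooth projective rational surface, and put $\Gamma \coloneqq K(S)$.
We identify a class with its Chern character. By Riemann--Roch,
\[
\langle \alpha, \beta \rangle \coloneqq \chi(\alpha, \beta)-\chi(\beta, \alpha)
=r(\alpha)d(\beta)-r(\beta)d(\alpha).
\]
For surfaces, we always use Definition \ref{def:tame} with
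\begin{equation} \label{eq:choice}
\Gamma_0=Z=\{\gamma \in \Gamma \colon \ell \mid r(\gamma), \ \ell \mid d(\gamma)\}.
\end{equation}
By Lemma \ref{lem:dilog}, $\lambda_\delta$ is tame whenever $h(\delta)=1$.

By a \emph{polarization} we mean a $\bQ$-divisor $H$ with $K_S.H<0$ which is either ample,
or the pull-back of an ample $\bQ$-divisor under the contraction of a $(-1)$-curve.
For $r(\gamma)>0$, let $\mcM_H(\gamma)$ be the stack of $\mu_H$-semistable torsion-free sheaves
of class $\gamma$. It is of finite type.
If it is non-empty, then the Bogomolov inequality
$\Delta(\gamma) \coloneqq c_1(\gamma)^2-2r(\gamma)\ch_2(\gamma) \geq 0$ holds (see \cite{hl, yos}).
We put
\[
A_{H, \mu} \coloneqq 1+\sum_{r(\gamma)>0,\ \mu_H(\gamma)=\mu}
y^{\chi(\gamma, \gamma)}[\mcM_H(\gamma)]X^\gamma,
\qquad
\log A_{H, \mu} \eqqcolon \sum_\gamma \epsilon_H(\gamma)X^\gamma.
\]

To see that the logarithm is defined, let $\gamma=\alpha+\beta$ with $r(\alpha), r(\beta)>0$,
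and put $\xi \coloneqq r(\beta)c_1(\alpha)-r(\alpha)c_1(\beta)$. Then
\begin{equation} \label{eq:disc}
\frac{\Delta(\gamma)}{r(\gamma)}=\frac{\Delta(\alpha)}{r(\alpha)}+\frac{\Delta(\beta)}{r(\beta)}
-\frac{\xi^2}{r(\alpha)r(\beta)r(\gamma)}.
\end{equation}
If $\alpha$ and $\beta$ have the same slope, then $\xi.H=0$.
By the Hodge index theorem, $\gamma$ therefore has only finitely many decompositions into classes of
$\mu_H$-semistable sheaves of slope $\mu$.

For two $\mu_H$-semistable sheaves $F, G$ of the same slope, the inequality $K_S.H<0$ gives
\begin{equation} \label{eq:ext2}
\Ext^2(F, G) \cong \Hom(G, F \otimes K_S)^\vee=0.
\end{equation}
Hence, for substacks $\mcM_\alpha \subset \mcM_H(\alpha)$ and $\mcM_\beta \subset \mcM_H(\beta)$ of equal slope,
the stack of extensions with subsheaf in $\mcM_\alpha$ and quotient in $\mcM_\beta$ has class
$y^{-2\chi(\beta, \alpha)}[\mcM_\alpha][\mcM_\beta]$.
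With our normalization, this is the product in the quantum torus.
Thus Harder--Narasimhan filtrations among sheaves of slope $\mu$ give
ordered factorizations of $A_{H, \mu}$ (see \cite[Section 6]{joy}).

When $H$ is ample, we define $A^G_{H, p}$ and $\epsilon^G_H(\gamma)$ in the same way,
using Gieseker semistable sheaves with reduced Hilbert polynomial $p$.

\begin{defin} \label{def:generic}
An ample divisor $H$ is \emph{$\gamma$-generic} if $\langle F', F \rangle=0$ for every
Gieseker semistable sheaf $F$ of class $\gamma$ and every subsheaf $F' \subset F$
with the same reduced Hilbert polynomial.
\end{defin}

By taking direct sums, we see that such an $H$ is also $(\gamma/k)$-generic
for every positive integer $k$ dividing $\gamma$.
We use the following three known results.

\begin{thm}[{\cite{mei, mm}}] \label{thm:ih}
Let $H$ be a $\gamma$-generic ample polarization. Then
\begin{equation} \label{eq:ih}
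\epsilon^G_H(\gamma)=(-1)^{\chi(\gamma, \gamma)+1}
\sum_{k \mid \gamma}\frac{\Omega(M_H(\gamma/k); y^k)}{k\,s_k}.
\end{equation}
\end{thm}

\begin{rmk}
The cited theorems concern categories of homological dimension one with symmetric Euler form.
Here the relevant category consists of the Gieseker semistable sheaves whose stable factors have
the same reduced Hilbert polynomial and the same ratio $d/r$ as $\gamma$.
This is an open condition and defines a Serre subcategory.
By genericity, it contains every sheaf that contributes to either side of (\ref{eq:ih}).
\end{rmk}

For $\delta \in \Gamma$, let $T^\delta$ be the $\bQ(y)$-linear operator
$X^\gamma \mapsto X^{\gamma+\delta}$. These operators commute with each other.

\begin{thm}[{\cite[Proposition 3.4]{yos}, see also \cite{got, moz}}] \label{thm:blowup}
Let $\pi \colon \hatS \to S$ be the blow-up at a point, with exceptional curve $E$,
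and let $H$ be an ample polarization on $S$. Then
\[
A_{\pi^*H, \mu}=1+\sum_{r(\gamma)>0,\ \mu_H(\gamma)=\mu}
y^{\chi(\gamma, \gamma)}[\mcM_H(\gamma)]\,B_{r(\gamma)}X^{\pi^*\gamma},
\]
where
\[
B_r \coloneqq \prod_{n \geq 1}\frac{1}{(1-t^n)^r}
\sum_{m \in \bZ^r}y^{\sum_i(r+1-2i)m_i}\,u^{\sum_i m_i}\,t^{\sum_i m_i^2/2}
\]
and the monomial $u^at^b$ acts as $T^{(0, aE, -b)}$.
\end{thm}

For the last result, let $y=(uv)^{1/2}$ in the notation of \cite{bou22}.
Consider the Lie algebra $\bigoplus_{m \in \bZ^2}\bQ(y)z^m$ with bracket
\[
[z^m, z^{m'}]=(-1)^{\langle m, m' \rangle}s_{\langle m, m' \rangle}z^{m+m'}, \qquad
\langle (a, b), (a', b') \rangle=3(a'b-ab').
\]
For $\gamma \in K(\bP^2)$, put $m_\gamma \coloneqq (r(\gamma), -\deg c_1(\gamma))$,
so that $\langle m_\alpha, m_\beta \rangle=\langle \alpha, \beta \rangle$.

\begin{thm}[{\cite{bou22}}] \label{thm:plane}
Let $H$ be the class of a line on $\bP^2$, and let $r(\gamma)>0$. Then
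\begin{equation} \label{eq:ray}
\sum_{k \mid \gamma}\frac{\Omega(M_H(\gamma/k); y^k)}{k\,s_k}\,z^{m_\gamma}
\end{equation}
lies in the Lie algebra generated over $\bQ$ by the elements
\begin{equation} \label{eq:initial}
\frac{1}{k\,s_k}z^{\pm k(1, -n)}, \qquad k \geq 1, \ n \in \bZ.
\end{equation}
\end{thm}

\begin{rmk}
This is the form in which we need the main theorem of \cite{bou22}.
That theorem identifies the scattering diagram defined by the intersection cohomology of
Bridgeland moduli spaces on $\bP^2$ with the consistent completion of an initial diagram.
Up to sign, the initial rays carry the elements (\ref{eq:initial}).
The unbounded part of the ray of $\gamma$, where Bridgeland and Gieseker stability agree,
carries (\ref{eq:ray}).
The completion is built from the initial rays by the Baker--Campbell--Hausdorff formula,
so it uses only brackets and rational coefficients.
\end{rmk}

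%=======================================================================
\section{Birational invariance} \label{sec:bir}
We say that a polarization $H$ on $S$ is \emph{tame} if
$\epsilon_H(\gamma) \in V_\gamma$ for all classes $\gamma$ of positive rank.
In this section we prove that every polarization on a rational surface is tame.

\begin{lem} \label{lem:gieseker}
An ample polarization $H$ is tame if and only if
$\epsilon^G_H(\gamma) \in V_\gamma$ for all $\gamma$ of positive rank.
\end{lem}
\begin{proof}
A sheaf is $\mu_H$-semistable if and only if its Harder--Narasimhan factors for Gieseker stability
all have the same slope. By (\ref{eq:ext2}), we get
\[
A_{H, \mu}=\prod_p A^G_{H, p},
\]
where $p$ runs in decreasing order over the reduced Hilbert polynomials of slope $\mu$.
Let $C$ be the semigroup of classes of non-zero $\mu_H$-semistable sheaves of slope $\mu$.
Since $\alpha \prec \gamma$ implies $r(\alpha)<r(\gamma)$,
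both implications follow from Lemma \ref{lem:factor} by induction on the rank.
\end{proof}

\begin{prop} \label{prop:wall}
If one polarization on $S$ is tame, then all of them are.
\end{prop}
\begin{proof}
Every polarization is a limit of ample ones.
So it is enough to consider a segment $H_\tau=(1-\tau)H_0+\tau H_1$, $\tau \in [0, 1] \cap \bQ$,
joining two polarizations of which at least one is ample, and to assume that $H_0$ is tame.
Every $H_\tau$ is a polarization.
We prove by induction on $r(\gamma)$ that $\epsilon_{H_\tau}(\gamma) \in V_\gamma$ for all $\tau$.

Fix $\gamma$. Let $\Sigma$ consist of $\gamma$ and of all classes $\alpha$ such that, for some $\tau$,
both $\alpha$ and $\gamma-\alpha$ are classes of non-zero $\mu_{H_\tau}$-semistable sheaves of the same slope.
The closure of the segment is a compact subset of the positive cone.
Hence $\Sigma$ is finite, by (\ref{eq:disc}) and the Hodge index theorem.
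For the same reason, each class in $\Sigma$ has only finitely many walls on the segment
(cf.\ \cite[Section 4.C]{hl}, \cite{yos}).

We can therefore divide the segment at finitely many rational points, including its ends,
so that on each open interval the stacks $\mcM_{H_\tau}(\alpha)$, $\alpha \in \Sigma$,
and the ordering of the slopes of the classes in $\Sigma$ are constant.
Then $\epsilon_{H_\tau}(\gamma)$ is constant on each open interval.

Let $J$ be a division point, and let $H$ lie in an adjacent open interval.
For a sheaf with class in $\Sigma$, $\mu_H$-semistability implies $\mu_J$-semistability.
Moreover, such a sheaf is $\mu_J$-semistable if and only if its Harder--Narasimhan factors for $\mu_H$
are $\mu_J$-semistable of the same $\mu_J$-slope.
If $\mcM_J(\gamma)$ is empty, then $\epsilon_J(\gamma)=\epsilon_H(\gamma)=0$.

Otherwise, let $C$ be the semigroup of classes of non-zero $\mu_J$-semistable sheaves
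of slope $\mu \coloneqq \mu_J(\gamma)$. By (\ref{eq:ext2}) applied to $J$, the identity
\[
A_{J, \mu}=\prod_\nu\Big(1+\sum_{\alpha \in C,\ \mu_H(\alpha)=\nu}
y^{\chi(\alpha, \alpha)}[\mcM_H(\alpha)]X^\alpha\Big),
\]
with $\nu$ in decreasing order, holds in all degrees $\alpha \preceq \gamma$.
In these degrees, the logarithms of the factors have coefficients $\epsilon_H(\alpha)$.
Indeed, suppose that $\alpha \preceq \gamma$ is a sum of classes of $\mu_H$-semistable sheaves
of equal $\mu_H$-slope. Their direct sum is $\mu_J$-semistable, so all of these classes lie in $C$.

The induction hypothesis and Lemma \ref{lem:factor} now give
$\epsilon_J(\gamma)-\epsilon_H(\gamma) \in V_\gamma$.
Thus the class of $\epsilon_{H_\tau}(\gamma)$ modulo $V_\gamma$ does not depend on $\tau$.
It is zero for $\tau=0$.
\end{proof}

\begin{prop} \label{prop:blowup}
In the situation of Theorem \ref{thm:blowup}, $H$ is tame if and only if $\pi^*H$ is tame.
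\end{prop}
\begin{proof}
Consider the set of classes
\[
\mathcal{E} \coloneqq \left\{ \left(0, \pm E, \tfrac{1}{2}-n\right) \colon n \geq 1 \right\}
\subset K(\hatS).
\]
Up to sign, these are the classes of the sheaves $\mcO_E(j)$, $j \in \bZ$.
Each $\delta \in \mathcal{E}$ has $r(\delta)=0$ and $d(\delta)=\pm 1$, so $\lambda_\delta$ is tame.

We apply the Jacobi triple product identity
\[
\prod_{n \geq 1}\frac{1}{1-t^n}\sum_{m \in \bZ}x^mt^{m^2/2}
=\prod_{n \geq 1}(1+xt^{n-1/2})(1+x^{-1}t^{n-1/2})
\]
with $x=uy^{r+1-2i}$ for $i=1, \dots, r$.
The exponents $r+1-2i$ are symmetric about zero, so
\begin{equation} \label{eq:product}
B_r=\prod_{\delta \in \mathcal{E}}\prod_{i=1}^r\left(1+y^{r+1-2i}T^\delta\right)
=\exp\Big(\sum_{\delta \in \mathcal{E}}\sum_{k \geq 1}
\frac{(-1)^{k-1}}{k}\,\frac{s_{kr}}{s_k}\,T^{k\delta}\Big).
\end{equation}
If $\gamma$ has rank $r$, then $\langle k\delta, \gamma \rangle=-kr\,d(\delta)$.
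By (\ref{eq:bracket}), the exponent in (\ref{eq:product}) acts on $X^\gamma$ as the derivation
\[
D \coloneqq -\sum_{\delta \in \mathcal{E}}d(\delta)\ad(\lambda_\delta).
\]

To make the infinite sums meaningful, fix $\mu$.
Let $\mcR$ be the set of series $c+\sum f_\gamma X^\gamma$,
where $\gamma \in K(\hatS)$ has positive rank and $\mu_{\pi^*H}(\gamma)=\mu$,
with the following property: for all $r$ and $N$, only finitely many $f_\gamma$ with
$r(\gamma)=r$ and $\ch_2(\gamma) \geq -N$ are non-zero.
This is an algebra, complete with respect to the rank.
It contains $\pi^*A_{H, \mu}$, by the Bogomolov inequality and the Hodge index theorem.

Every term of $D$ preserves the rank and the slope, and lowers $\ch_2$ by at least $1/2$.
Only finitely many terms lower it by less than a given amount.
Hence $e^{D}$ and $e^{-D}$ are mutually inverse automorphisms of $\mcR$,
and each coefficient of $e^{\pm D}(F)$, $F \in \mcR$, is a finite sum.
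By Lemma \ref{lem:lie}, both automorphisms preserve tame series.

Theorem \ref{thm:blowup} and (\ref{eq:product}) say that $A_{\pi^*H, \mu}=e^D(\pi^*A_{H, \mu})$.
Taking logarithms, we get
\[
\log A_{\pi^*H, \mu}=e^D(\pi^*\log A_{H, \mu}).
\]
Finally, $\pi^*$ preserves $r$ and $d$, so $V_{\pi^*\gamma}=V_\gamma$. The assertion follows.
\end{proof}

\begin{thm} \label{thm:tame}
Every polarization on a smooth projective rational surface is tame.
\end{thm}
\begin{proof}
First let $S=\bP^2$. The space $V_\gamma$ depends only on $m_\gamma$.
By Lemma \ref{lem:lie}, the elements $fz^{m_\gamma}$ with $f \in V_\gamma$ span a Lie subalgebra
of the Lie algebra in Theorem \ref{thm:plane}; the sign in the bracket plays no role.
This subalgebra contains the elements (\ref{eq:initial}),
by Lemma \ref{lem:dilog} applied to $\delta=\pm[\mcO(n)]$.
Hence it contains (\ref{eq:ray}).
The class $H$ of a line is $\gamma$-generic for every $\gamma$,
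so Theorem \ref{thm:ih} gives $\epsilon^G_H(\gamma) \in V_\gamma$.
By Lemma \ref{lem:gieseker}, $H$ is tame.

Every rational surface has an ample polarization.
This is clear for $\bP^2$.
On a Hirzebruch surface we take an ample class close to the fiber class,
and on a blow-up we take $\pi^*H-\varepsilon E$ with $0<\varepsilon \ll 1$.
By Propositions \ref{prop:wall} and \ref{prop:blowup},
the theorem holds for a surface if and only if it holds for its blow-up at a point.
Any smooth projective rational surface is connected to $\bP^2$ by blow-ups and blow-downs of points.
\end{proof}

%=======================================================================
\section{Divisibility theorems} \label{sec:main}

\subsection{Main theorem}
\begin{thm} \label{thm:main}
Let $S$ be a smooth projective rational surface, $\gamma$ a class of positive rank,
and $H$ a $\gamma$-generic ample polarization. Put $h \coloneqq h(\gamma)$.
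The following statements hold:
\begin{enumerate}
\item $\IP_y(M_H(\gamma))=(1+y^2+\cdots+y^{2h-2})R(y)$ for some $R(y) \in \bZ[y]$.
\item The polynomial $R(y)$ is palindromic, and its coefficients are non-negative.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The polynomial $1+y^2+\cdots+y^{2h-2}$ is monic with simple roots.
Its roots are the numbers $\zeta$ such that $\zeta^2$ has order $\ell \geq 2$ dividing $h$,
and this set is stable under $\zeta \mapsto -\zeta$.
So it is enough to show that $\Omega(M_H(\gamma); \zeta)=0$ for all such $\zeta$.
We use induction on $r(\gamma)$.

Fix $\zeta$. Then $\gamma$ lies in the set $Z$ of (\ref{eq:choice}).
By Theorem \ref{thm:tame} and Lemma \ref{lem:gieseker},
the constant term of $\epsilon^G_H(\gamma)$ is zero.

Let $k>1$ divide $\gamma$, with $\ell \nmid k$.
Then $\zeta^{2k}$ has order $\ell' \coloneqq \ell/\gcd(k, \ell) \geq 2$.
Since $\ell$ divides $h=k\,h(\gamma/k)$, the integer $\ell'$ divides $h(\gamma/k)$.
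As $H$ is $(\gamma/k)$-generic, the induction hypothesis gives $\Omega(M_H(\gamma/k); \zeta^k)=0$.
We can thus apply Lemma \ref{lem:cover} to (\ref{eq:ih}),
and obtain $\Omega(M_H(\gamma); \zeta)=0$.

(2) We may assume that $M_H(\gamma)$ is non-empty.
It has pure dimension $n=1-\chi(\gamma, \gamma)$ by (\ref{eq:ext2}).
By Poincar\'e duality, $R(y)$ is palindromic of degree $2(n-h+1) \leq 2n$.
Write $\IP_y(M_H(\gamma))=\sum b_iy^i$ and $R(y)=\sum c_iy^i$.
From the identity
\[
(1-y^2)\IP_y(M_H(\gamma))=(1-y^{2h})R(y)
\]
and the hard Lefschetz theorem for intersection cohomology, we get
\[
c_i-c_{i-2h}=b_i-b_{i-2} \geq 0 \qquad (i \leq n).
\]
Hence $c_i \geq 0$ for $i \leq n$, and for all $i$ by symmetry.
\end{proof}

\begin{rmk}
Rationality cannot be dropped.
Let $S=B \times \bP^1$ with $B$ an elliptic curve,
and let $\gamma$ be the class of the pull-back of a bundle of rank two and degree one on $B$.
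Then $h(\gamma)=2$, whereas $M_H(\gamma) \cong B$ has Poincar\'e polynomial $(1+y)^2$.
\end{rmk}

%=======================================================================
\subsection{Acyclic quivers}
Let $Q$ be an acyclic quiver with vertex set $Q_0$ and Euler form $\chi$.
Put $\Gamma \coloneqq \bZ^{Q_0}$, with standard basis $e_i$, and
$\langle \alpha, \beta \rangle \coloneqq \chi(\alpha, \beta)-\chi(\beta, \alpha)$.
A stability $\theta \colon \Gamma \to \mathbb{R}$ defines the slope $\theta(\gamma)/\sum_i\gamma_i$.
We call $\theta$ \emph{generic} if $\langle \alpha, \beta \rangle=0$
for all dimension vectors $\alpha, \beta$ of the same slope.

Let $M_\theta(\gamma)$ be the closure of the stable locus in the moduli space of
semistable representations of dimension $\gamma$.
Define $A_{\theta, \mu}$ and $\epsilon_\theta(\gamma)$ from the stacks of semistable representations,
as in Section \ref{sec:inv}.
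For generic $\theta$, Meinhardt--Reineke \cite{mr} proved that
\begin{equation} \label{eq:mr}
\epsilon_\theta(\gamma)=(-1)^{\chi(\gamma, \gamma)+1}
\sum_{k \mid \gamma}\frac{\Omega(M_\theta(\gamma/k); y^k)}{k\,s_k}.
\end{equation}

\begin{thm} \label{thm:quiver}
Let $\theta$ be generic, $\gamma \neq 0$ a dimension vector, and $\ell \geq 2$ an integer.
Suppose that
\begin{equation} \label{eq:quivercond}
\langle \gamma, \Gamma \rangle \subset \ell\bZ, \qquad
\#\{i \in Q_0 \colon \ell \nmid \gamma_i\} \neq 1.
\end{equation}
Then $\Phi_\ell(y^2)$ divides $\IP_y(M_\theta(\gamma))$.
\end{thm}
\begin{proof}
Let $\zeta^2$ have order $\ell$.
We show that $\Omega(M_\theta(\gamma); \zeta)=0$, by induction on $\sum_i\gamma_i$ and for all $\ell$ at once.
This time we use Definition \ref{def:tame} with
\[
\Gamma_0=\ell\Gamma, \qquad Z=\gamma+\ell\Gamma.
\]
The first condition in (\ref{eq:quivercond}) says that $Z$ consists of central classes.
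The second says that $ke_i \notin Z$ whenever $\ell \nmid k$.
Hence every $\lambda_{e_i}$ is tame by Lemma \ref{lem:dilog}.

Order the vertices so that the head of each arrow precedes its tail.
Every representation then has a unique filtration whose factors are supported at the successive vertices.
Comparing it with the Harder--Narasimhan filtration and using (\ref{eq:lambda}),
we get the identity (see \cite{rei})
\[
\prod_{i \in Q_0}\exp(\lambda_{e_i})=\prod_\mu A_{\theta, \mu},
\]
with $\mu$ in decreasing order.
The logarithm of the left hand side is tame, by Lemma \ref{lem:lie}
and the Baker--Campbell--Hausdorff formula.
By Lemma \ref{lem:factor} and induction on $\alpha$,
we have $\epsilon_\theta(\alpha) \in V_\alpha$ for all dimension vectors $\alpha$.
In particular, the constant term of $\epsilon_\theta(\gamma)$ is zero.

Let $k>1$ divide $\gamma$, with $\ell \nmid k$, and put $\ell' \coloneqq \ell/\gcd(k, \ell)$.
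An integer $a$ is divisible by $\ell'$ if and only if $ka$ is divisible by $\ell$.
So the pair $(\gamma/k, \ell')$ also satisfies (\ref{eq:quivercond}),
and $\Omega(M_\theta(\gamma/k); \zeta^k)=0$ by the induction hypothesis.
We conclude by applying Lemma \ref{lem:cover} to (\ref{eq:mr}).
\end{proof}

\begin{rmk}
For the Kronecker quiver with $m$ arrows and a coprime dimension vector $(a, b)$,
we obtain the factor $\Phi_\ell(y^2)$ for every divisor $\ell$ of $m$ that divides neither $a$ nor $b$.
The second condition in (\ref{eq:quivercond}) cannot be omitted.
For $m=4$ and $(a, b)=(1, 2)$, the moduli space is the Grassmannian $\mathrm{Gr}(2, 4)$,
whose Poincar\'e polynomial takes the value $2$ at $y^2=-1$.
\end{rmk}

%=======================================================================
\end{document}
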